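# Envy-free and Pareto efficient lotteries: optimal support size and the divisible case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cole and Tao proved that every finite, swappable set of allocations admits an envy-free and Pareto efficient lottery. They left the case of divisible goods open. We strengthen their theorem by showing that for $n$ agents a lottery over $n$ allocations suffices, which is optimal. We then settle the divisible case. For $n$ agents and $m$ divisible goods, an envy-free and Pareto efficient lottery exists for all continuous utilities if and only if $n\le2$ or $m=1$.

## 1. Model and results

There are $n$ agents and a compact metric space $Y$ of bundles. The feasible allocations form a nonempty compact set $X\subseteq Y^n$. We call $X$ *swappable* if it is closed under exchanging two agents' bundles, and hence under all permutations. Agent $i$ has a continuous utility $u_i:Y\to\mathbb R$. Write
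$$u(x)=(u_1(x_1),\dots,u_n(x_n)),\qquad e_{ij}(x)=u_i(x_j)-u_i(x_i).$$

A *lottery* is a Borel probability measure $\mu$ on $X$. We write $u(\mu)$ and $e_{ij}(\mu)$ for expectations, and $[x]$ for the point mass at $x$. A lottery $\nu$ *dominates* $\mu$ if $u(\nu)\ge u(\mu)$ and $u(\nu)\ne u(\mu)$. The lottery $\mu$ is

- *envy-free* if $e_{ij}(\mu)\le0$ for all $i,j$;
- *(Pareto) efficient* if no lottery dominates it;
- *weakly efficient* if no lottery is strictly better for every agent.

### Previous results

**Finite allocation sets.** Cole and Tao [1] proved that an envy-free efficient lottery exists when $X$ is finite and swappable. Caragiannis, Hansen and Rathi [2] simplified the proof and placed the search problem in PPAD. Echenique, Erlanson and Vakarova [3] proved existence, with supporting Lindahl prices, for combinatorial assignment with finitely many bundles.

**Support size.** Carathéodory's theorem reduces the support of such a lottery to $O(n^2)$ allocations. For envy-free lotteries with a prescribed ex-post property, Panchapakesan and Vaish [4] give the bound $n(n-1)+1$.

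**Infinite allocation sets.** The most general result I know is due to Vakarova [5]. For compact swappable $X$, an envy-free and *weakly* efficient lottery exists, even for continuous concave preferences over lotteries. This does not answer Cole and Tao's question, which asks for Pareto efficiency.

Efficiency was known under extra assumptions, such as convex monotone preferences [6] or strictly monotone utilities for a heterogeneous good [7]. For homogeneous divisible goods with nonlinear utilities, [8] seeks efficiency only among envy-free lotteries.

### New results

**Theorem 1.** Let $X$ be compact and swappable. Each of the following exists and can be chosen with **at most $n$ allocations in its support**:

(a) for every $\varepsilon>0$, an efficient lottery with $e_{ij}\le\varepsilon$ for all $i,j$;

(b) an envy-free, weakly efficient lottery;

(c) an envy-free, efficient lottery, provided that $n\le2$ or $\operatorname{conv}u(X)$ is a polytope (in particular, when $X$ is finite).

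The contribution of Theorem 1 is the support bound. Part (c) strengthens the main theorem of [1], and part (b) strengthens the expected-utility case of [5]. The bound is optimal for every $n$: if a single indivisible item that everyone values must be assigned, envy-freeness forces each agent to receive it with probability $1/n$.

In the *divisible-goods model* there is a supply vector $\omega\in\mathbb R^m_{>0}$, and
$$Y=\prod_{g=1}^m[0,\omega_g],\qquad X=\Big\{x\in Y^n:\sum_i x_i\le\omega\Big\}.$$

**Theorem 2.** In the divisible-goods model, an envy-free and efficient lottery exists for every profile of continuous utilities **if and only if $n\le2$ or $m=1$**. More precisely:

(a) If $n\le2$ or $m=1$, there is such a lottery supported on at most $n$ allocations. Neither monotonicity nor concavity is needed.

(b) If $n\ge3$ and $m\ge2$, there are continuous nondecreasing utilities for which no lottery is both envy-free and efficient.

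Theorem 2 answers the question left open in [1]. It also shows that weak efficiency cannot be replaced by efficiency in [5], even under expected utility.

**Credit for methods.** Searching over welfare weights is the approach of [1, 3, 5, 9]. Efficient, approximately envy-free lotteries appear for finite bundle sets in [3, 10]. The cycle inequality (1) below is Halpern and Shah's condition for envy-freeability [11]. The interpolation in Lemma 3 comes from Kakutani's proof of his fixed-point theorem [12].

## 2. Lotteries over $n$ allocations

In Sections 2 and 3 we rescale utilities to take values in $[0,1]$. For $w\in\mathbb R^n_{>0}$, call an allocation $x$ *$w$-stable* if
$$\sum_{(i,j)\in C}w_i\,e_{ij}(x)\le0\quad\text{for every simple directed cycle $C$ of agents.}\tag{1}$$

**Lemma 3.** Let $X$ be compact, not necessarily swappable. For each $w\in\mathbb R^n_{>0}$, let $S(w)\subseteq X$ be a nonempty set of $w$-stable allocations. Suppose that $S(cw)=S(w)$ for all $c>0$, and that the graph of $S$ is closed in $\mathbb R^n_{>0}\times X$.

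Then for each $\varepsilon\in(0,1]$ there are $w\in[1,\infty)^n$ and a lottery $\mu$ on at most $n$ elements of $S(w)$ such that, for every $i$,
$$\max_j e_{ij}(\mu)\le\varepsilon,\qquad\text{with equality if }w_i>1.$$

*Proof.* Put $R=2/\varepsilon$ and fix $\gamma\in(0,\varepsilon)$. Triangulate the $(n-1)$-dimensional simplex
$$\Big\{v:\ \sum_i v_i=1,\ \ v_i\ge \tfrac1{nR}\text{ for all }i\Big\}$$
into cells of $\ell_1$-diameter at most $\gamma/(nR)$. At each vertex $v$, choose $x(v)\in S(v)$.

For $w\in[1,R]^n$, write $w/\|w\|_1=\sum_v\lambda_v v$ in barycentric coordinates, and put $\mu_w=\sum_v\lambda_v[x(v)]$. This lottery has at most $n$ support points and depends continuously on $w$. Since $|e_{ij}|\le1$ and $\|w\|_1\le nR$, the stability of the allocations $x(v)$ gives
$$\sum_{(i,j)\in C}w_i\,e_{ij}(\mu_w)\le\gamma\quad\text{for every simple cycle }C.\tag{2}$$

Let $E_i(w)=\max_j e_{ij}(\mu_w)$. By Brouwer's theorem, the map
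$$w_i\longmapsto\min\{R,\ \max\{1,\ w_i+E_i(w)-\varepsilon\}\}$$
has a fixed point $w\in[1,R]^n$. At this point, $w_i>1$ implies $E_i\ge\varepsilon$, and $w_i<R$ implies $E_i\le\varepsilon$.

Let each agent $i$ with $w_i>1$ point to some $j$ with $e_{ij}(\mu_w)\ge\varepsilon$. By (2), these pointers contain no cycle. So the path from such an agent $i$ ends at an agent $z$ with $w_z=1$. Close this path with the edge $(z,i)$. Then (2) gives $\varepsilon w_i-1\le\gamma<1$, so $w_i<R$. Hence $E_i\le\varepsilon$ for all $i$, with equality when $w_i>1$.

Now let $\gamma\to0$. Along a subsequence, the fixed points, the $n$ probabilities and the $n$ allocations all converge. The corresponding vertices converge to the normalized limit weight. By the assumptions on $S$, the limit allocations lie in $S(w)$ for the limit weight $w$. The bounds on envy pass to the limit. If a limit weight exceeds $1$, the approximating weights eventually do too, so the equality also passes to the limit. ∎

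If $X$ is swappable, the lemma applies to
$$S(w)=\operatorname*{arg\,max}_{x\in X}\,w\cdot u(x),\tag{3}$$
because rotating bundles along a cycle changes $w\cdot u(x)$ by the left side of (1). Every lottery on this set is efficient.

*Proof of Theorem 1.* Lemma 3 applied to (3) gives (a).

Take $\varepsilon=1/k$, obtaining weights $w^k$ and lotteries $\mu^k$. Pass to a subsequence on which the $n$ probabilities and the $n$ allocations converge. The limit $\mu$ is envy-free. A lottery strictly better than $\mu$ for everyone would dominate $\mu^k$ for large $k$. This proves (b).

Suppose $\operatorname{conv}u(X)$ is a polytope. Infinitely many $w^k$ expose the same face. That face is closed and consists of efficient vectors, so $\mu$ is efficient.

The case $n=1$ is trivial. Let $n=2$, and suppose $\nu$ dominates $\mu$, say with $u_1(\nu)>u_1(\mu)$. Fix $k$ with $u_1(\mu^k)<u_1(\nu)$. Since $\mu^k$ is efficient, $u_2(\mu^k)>u_2(\nu)\ge u_2(\mu)$. For small $\lambda>0$, the lottery $(1-\lambda)\nu+\lambda\mu^k$ is then strictly better than $\mu$ for both agents. This contradicts (b). ∎

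The lemma also improves the support bound in the reduction of [4] from $n(n-1)+1$ to $n$.

**Corollary 4.** Let $\mathcal F$ be a finite family of allocations that contains a $w$-stable member for each $w\in\mathbb R^n_{>0}$. Then some envy-free lottery is supported on at most $n$ members of $\mathcal F$.

*Proof.* Let $S(w)$ be the set of $w$-stable members of $\mathcal F$. Apply Lemma 3 and let $\varepsilon\to0$. ∎

## 3. One divisible good

The case $n\le2$ of Theorem 2(a) follows from Theorem 1(c). We now treat $m=1$, with supply $1$.

A limit of efficient lotteries need not be efficient in general. We use the equality clause of Lemma 3 to show that the particular limit constructed here is efficient.

### Reduction to nondecreasing utilities

Let $\bar u_i(s)=\max_{0\le s'\le s}u_i(s')$, which is continuous and nondecreasing. Take a finitely supported lottery that is envy-free and efficient for $\bar u$. In each of its allocations, replace $x_i$ by some $x_i'\le x_i$ with $u_i(x_i')=\bar u_i(x_i)$.

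The new lottery is envy-free for $u$, because $u_i(x_j')\le\bar u_i(x_j)$. It is efficient for $u$, because $u_i\le\bar u_i$. We may therefore assume that each $u_i:[0,1]\to[0,1]$ is nondecreasing, with $u_i(0)=0$.

### Setup

Apply Lemma 3 and (3), with $\varepsilon=1/k$, to the allocations satisfying $\sum_i x_i=1$. We obtain weights $w^k\in[1,\infty)^n$ and lotteries $\mu^k=\sum_{r=1}^n p_r^k[x^{k,r}]$. By monotonicity, each $x^{k,r}$ maximizes the *welfare* $w^k\cdot u$ over all of $X$. Denote the maximum by $W^k$.

Pass to a subsequence with the following properties.

- $p_r^k\to p_r$ and $x^{k,r}\to x^r$. Call $r$ *active* if $p_r>0$.
- Each agent $i$ is either *heavy*, meaning $w_i^k\to\infty$, or *light*, meaning $w_i^k$ is bounded.
- Each heavy agent $i$ has a fixed *parent* $\pi(i)$ with $e_{i\pi(i)}(\mu^k)>0$ for all $k$. This uses the equality clause of Lemma 3.

The limit $\mu=\sum_r p_r[x^r]$ is envy-free. We will prove that
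$$W^k-w^k\cdot u(x^r)\longrightarrow0\quad\text{for every active }r.\tag{4}$$
This implies efficiency. Indeed, if $\nu$ dominated $\mu$ and some agent gained $c>0$, then $W^k\ge w^k\cdot u(\nu)\ge w^k\cdot u(\mu)+c$ for all $k$, contradicting (4).

By (1), the parent relation has no cycle. Following parents from an agent $b$ therefore gives a path that ends at a light agent. We call this *the path of $b$*; it includes $b$. Its number of edges is the *depth* of $b$, so light agents have depth $0$.

To *shift an allocation $x$ from $b$*, give each heavy agent on the path of $b$ her parent's amount in place of her own, and give the light endpoint nothing. This leaves the amount $x_b$ unassigned.

Say that $i$ is *hungry at $s$* if $s<1$ and $u_i(s')>u_i(s)$ for all $s'\in(s,1]$. By monotonicity,
$$\text{if $i$ is not hungry at $s$ and $s^k\to s$, then $u_i(s^k)\le u_i(s)$ for large $k$.}\tag{5}$$

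### Step 1. Heavy agents are indifferent to their parents' amounts

Define
$$D_b^{k,r}=\sum_{a\text{ heavy, on the path of }b}w_a^k\,e_{a\pi(a)}(x^{k,r}).$$
Shifting $x^{k,r}$ from $b$ changes welfare by $D_b^{k,r}$ minus the bounded loss of a light agent. Optimality gives $D_b^{k,r}\le K$ for a constant $K$. The choice of parents gives $\sum_r p_r^kD_b^{k,r}\ge0$.

Together these show that $D_b^{k,r}=O(1)$ for active $r$, and that
$$\liminf_k\sum_{r\text{ active}}p_r^kD_b^{k,r}\ge0.\tag{6}$$
For heavy $a$ and active $r$, subtracting $D_{\pi(a)}^{k,r}$ from $D_a^{k,r}$ gives
$$w_a^k\,e_{a\pi(a)}(x^{k,r})=O(1),\qquad\text{and hence}\qquad u_a(x^r_{\pi(a)})=u_a(x_a^r).\tag{7}$$
In particular, for active $r$, shifting $x^r$ preserves the utility of every heavy agent.

### Step 2. The position of a hungry agent

*Claim. Let $r$ be active, and let a heavy agent $i$ be hungry at $x_i^r$. Then $x_i^r>0$, $u_i(x_i^r)=0$ and $w_i^ku_i(x_i^{k,r})=O(1)$. Moreover, $i$ lies on the path of every agent $c$ with $x_c^r>0$.*

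Take any $c$ with $x_c^r>0$; one exists because the amounts sum to $1$. Let $b$ be the last agent on the path of $c$ with $x_b^r>0$.

We first show that $w_b^ku_b(x_b^{k,r})=O(1)$. This is clear if $b$ is light. If $b$ is heavy, then $x^r_{\pi(b)}=0$, so $u_b(x_b^r)=0$ by (7). For large $k$ we have $x^{k,r}_{\pi(b)}\le x_b^r$, so $u_b(x^{k,r}_{\pi(b)})=0$. The bound now follows from (7).

If $b\ne i$, transfer $b$'s amount to $i$ in $x^{k,r}$. Welfare changes by
$$w_i^k\big(u_i(x_i^{k,r}+x_b^{k,r})-u_i(x_i^{k,r})\big)-O(1),$$
which tends to infinity because $i$ is heavy and hungry. This contradicts optimality. Hence $b=i$, and the claim follows.

For active $r$, define
$$g_i^{k,r}=w_i^k\big(u_i(x_i^{k,r})-u_i(x_i^r)\big),\qquad\text{so that}\qquad\sum_i g_i^{k,r}=W^k-w^k\cdot u(x^r)\ge0.\tag{8}$$
For a light agent, $g_i^{k,r}\to0$. For a heavy agent, it is bounded above, by (5) or by the claim. Since the sum is nonnegative, all the terms are bounded. Thus $W^k-w^k\cdot u(x^r)=O(1)$, which implies:

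> **(H)** For active $r$, no feasible allocation is at least as good as $x^r$ for all heavy agents and strictly better for one of them.

Indeed, the welfare of such an allocation would exceed that of $x^r$ by an amount tending to infinity.

### Step 3. No hunger along the path

*Claim. Let $r$ be active, and let a heavy agent $i$ be hungry at $x_i^r$. For every active $s$ and every heavy $a$ on the path of $i$, agent $a$ is not hungry at $x^s_{\pi(a)}$.*

Put $x=x^r$ and $\theta=x_i$. By Step 2, $0<\theta<1$ and $u_i(\theta)=0$. We need two facts.

First, $u_a(\theta)=0$. This is known for $a=i$. Otherwise $i$ is not on the path of $a$, so $x_a=0$ by Step 2. Moving $\theta$ from $i$ to $a$ does not hurt $i$, so (H) gives $u_a(\theta)=0$.

Second, some heavy agent $\ell$ has $\pi(\ell)=i$ and $u_\ell(\theta)>0$. Since $\theta<1$, some agent other than $i$ has a positive amount in $x$. Let $\ell$ be one of least depth. By Step 2, $i$ is on the path of $\ell$, so $\ell$ is heavy. We have $u_\ell(x_\ell)>0$, since otherwise giving $x_\ell$ to $i$ would violate (H). By (7), $x_{\pi(\ell)}>0$. Minimality of the depth forces $\pi(\ell)=i$, and (7) gives $u_\ell(\theta)>0$.

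Now put $y=x^s$, and suppose $a$ is hungry at $y_{\pi(a)}$. Since $u_a$ vanishes on $[0,\theta]$, we have $y_{\pi(a)}\ge\theta$.

Shift $y$ from $\ell$. All heavy agents keep their utilities, $a$ now holds $y_{\pi(a)}$, and the amount $y_\ell$ is unassigned. If $y_\ell>0$, giving it to $a$ would violate (H). So $y_\ell=0$.

Next, shift the original $y$ from $\pi(a)$ instead. All heavy agents keep their utilities, and an amount of at least $\theta$ is unassigned. Giving it to $\ell$ raises her utility from $0$ to a positive value. This violates (H) and proves the claim.

### Step 4. Proof of (4)

Pass to a subsequence on which $g_i^{k,r}\to g_i^r$ for all $i$ and all active $r$. By (8), it suffices to show that no $g_i^r$ is positive.

Suppose otherwise. Among all pairs $(i,r)$ with $g_i^r>0$, choose one in which $i$ has least depth. Then $i$ is heavy, and by (5) she is hungry at $x_i^r$.

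Let $a$ be a heavy agent on the path of $i$, and let $s$ be active. We show that $g_a^s\ge0$.

- If no agent $h$ has $g_h^s>0$, then all these limits are zero by (8).
- If $g_h^s>0$, then $h$ is heavy and hungry at $x_h^s$, and $\operatorname{depth}(h)\ge\operatorname{depth}(i)\ge\operatorname{depth}(a)$. So either $h=a$, in which case we are done, or $h$ is not on the path of $a$. In the latter case Step 2 gives $x_a^s=0$, so $g_a^{k,s}\ge0$ for all $k$.

By Step 3, (5) and (7), for large $k$ we have $u_a(x^{k,s}_{\pi(a)})\le u_a(x^s_{\pi(a)})=u_a(x_a^s)$. Therefore
$$w_a^k\,e_{a\pi(a)}(x^{k,s})\le-g_a^{k,s}.$$
Sum this over the heavy agents on the path of $i$, and then over active $s$ with weights $p_s^k$. We obtain
$$\limsup_k\sum_{s\text{ active}}p_s^kD_i^{k,s}\le-p_r\,g_i^r<0,$$
contradicting (6). This proves (4), and with it Theorem 2(a). ∎

## 4. Three agents and two goods

It suffices to prove Theorem 2(b) for $n=3$ and $m=2$. For larger values, add agents whose utility is identically zero and goods that affect no one's utility. An envy-free efficient lottery in the larger instance would project to one in the original instance.

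### 4.1 The utilities

Choose units so that the supply is $(3,7)$. Write bundles as $(\alpha,\beta)$. Let
$$T=\{100^{-k}:k\ge1\},\qquad\delta=1/2000.$$

A *bid* consists of a bundle $z$, a value $v>0$ and a width $\rho>0$. It defines the continuous nondecreasing function
$$y\longmapsto v\cdot\max\Big\{0,\ \min\Big\{1,\ 1+\frac{y_1-z_1}{\rho},\ 1+\frac{y_2-z_2}{\rho}\Big\}\Big\}.$$
This function equals $v$ exactly when $y\ge z$. It is positive exactly when $y_g>z_g-\rho$ for both goods $g$. In that case we say that $y$, or the agent holding it, *touches* the bid.

Each agent's utility is the supremum of her bid functions. She has the *scaled* bids below for every scale $t\in T$, each of width $t/10$. She also has the listed *fixed* bids, each of width $1/10$.

| Agent | Kind | Bundle | Value |
|---|---|---|---|
| 1 | scaled | $(0,4-2t)$ and $(3-3t,0)$ | $1-t^2$ |
| 1 | scaled | $(2t,4-3t)$ | $1-t^2-t^5$ |
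| 2 | scaled | $(t,3+t)$ | $\delta+t-t^5$ |
| 2 | scaled | $(2t,3+t)$ | $\delta+t-t^5/2$ |
| 2 | scaled | $(3t,3+t)$ | $\delta+t$ |
| 2 | fixed | $(0,3)$ and $(2,2)$ | $\delta$ |
| 2 | fixed | $(3,7)$ | $\delta+4$ |
| 3 | scaled | $(3-3t,t)$ | $t$ |
| 3 | scaled | $(3-3t,2t)$ and $(3t,3+t)$ | $2t$ |
| 3 | fixed | $(1,1)$ | $1$ |
| 3 | fixed | $(2,2)$ | $2$ |
| 3 | fixed | $(3,7)$ | $2000$ |

The utilities are nondecreasing. To see that they are continuous, delete all bids of scale below some $t\in T$. Finitely many bids remain, and each utility changes by at most $t$:

- A bundle touching a deleted bid of agent 1 contains $(0,4-2t)$ or $(3-3t,0)$, and $u_1\le1$.
- A bundle touching a deleted bid of agent 2 contains $(0,3)$, and her deleted values are below $\delta+t$.
- Agent 3's deleted values are below $t$.

So each utility is a uniform limit of continuous functions. Note also that $u_1(\alpha,\beta)=1$ exactly when $\alpha=3$ or $\beta\ge4$.

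### 4.2 The undominated allocations

Consider the following allocations, with $t\in T$. Each uses the whole supply. The last column lists $\tilde u=u-(1,\delta,0)$.

| | Agent 1 | Agent 2 | Agent 3 | $\tilde u$ |
|---|---|---|---|---|
| $A_t$ | $(0,4-2t)$ | $(3t,3+t)$ | $(3-3t,t)$ | $(-t^2,\ t,\ t)$ |
| $B_t$ | $(2t,4-3t)$ | $(t,3+t)$ | $(3-3t,2t)$ | $(-t^2-t^5,\ t-t^5,\ 2t)$ |
| $Q$ | $(0,4)$ | $(2,2)$ | $(1,1)$ | $(0,0,1)$ |
| $Q'$ | $(0,4)$ | $(1,1)$ | $(2,2)$ | $(0,-\delta,2)$ |
| $G_2$ | $(0,0)$ | $(3,7)$ | $(0,0)$ | $(-1,4,0)$ |
| $G_3$ | $(0,0)$ | $(0,0)$ | $(3,7)$ | $(-1,-\delta,2000)$ |

Write $x_i=(\alpha_i,\beta_i)$. An allocation has *type $Q'$* if it has the same utility vector as $Q'$ and $\beta_1\ge4$. Each of the other types consists of the single allocation displayed.

**Lemma 5.** Every allocation not of a listed type is dominated by a listed allocation, or by an equal mixture of two listed allocations.

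*Proof.* In each case we assume that the earlier cases do not apply.

**Case 1: agent $j\in\{2,3\}$ touches $(3,7)$.** The other agents have less than $0.1$ of each good and touch no bid. So $u(x)\le u(G_j)$, with equality only if $x=G_j$.

In the remaining cases, $u_2\le\delta+0.01$ and $u_3\le2$.

**Case 2: agent 1 touches no bid.** Then $\frac12[G_2]+\frac12[G_3]$ dominates $x$.

In the remaining cases, $\alpha_1>2.9$ or $\beta_1>3.9$.

**Case 3: agent 3 touches $(2,2)$.** Then $\alpha_1<1.1$, so $\beta_1>3.9$ and $\beta_2<1.2$. Hence $u_2=0$ and $u(x)\le u(Q')$. Equality forces $\beta_1\ge4$, so that $x$ has type $Q'$.

**Case 4: agent 3 touches $(1,1)$.** Then $\alpha_1<2.1$, so $\beta_1>3.9$ and $\beta_2<2.2$. Agent 2 can touch only $(2,2)$, so $u(x)\le u(Q)$. Equality requires each agent to hold at least her bundle in $Q$, which forces $x=Q$.

In the remaining cases, $u_3\le0.02$.

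**Case 5: agent 2 touches no scaled bid.** Then $Q$ dominates $x$.

Now let $t$ be the largest scale that agent 2 touches. Then
$$\alpha_2>0.9t,\qquad\beta_2>3+0.9t,\qquad u_2\le\delta+t.$$
To touch a bid of scale $s$, agent 1 needs $\alpha_1>3-3.1s$ or $\beta_1>4-3.1s$. This is infeasible for $s\le t/100$. So there is a smallest scale $s$ that she touches. It satisfies $s\ge t$, and $u_1\le1-s^2$.

**Case 6: $s>t$.** The lottery $\frac12[A_s]+\frac12[Q]$ has utilities $(1-s^2/2,\ \delta+s/2,\ (1+s)/2)$ and dominates $x$.

In the remaining cases, $s=t$.

**Case 7: agent 1 touches $(3-3t,0)$.** Then $\alpha_3<2.2t$, so agent 3 touches only bids of scale below $t$. Thus $u_3\le t/50$, and $A_t$ dominates $x$.

In the remaining cases, $\beta_1>4-3.1t$, so $\beta_3<2.2t$. Among bids of scale at least $t$, agent 3 can then touch only $(3-3t,t)$ and $(3-3t,2t)$.

**Case 8: agent 3 does not touch $(3-3t,2t)$.** Then $u(x)\le u(A_t)$. Equality requires each agent to hold at least her bundle in $A_t$, which forces $x=A_t$.

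**Case 9: agent 3 touches $(3-3t,2t)$.** Then $\alpha_3>3-3.1t$ and $\beta_3>1.9t$, so $\beta_1<4-2.8t$. The only scale-$t$ bid that agent 1 can touch is $(2t,4-3t)$, so $\alpha_1>1.9t$. It follows that $\alpha_2<1.2t$, and the only scale-$t$ bid that agent 2 touches is $(t,3+t)$.

Agent 1's bids of larger scale, and agent 2's bids of smaller scale or of value $\delta$, are worth less than these two bids respectively. Hence $u(x)\le u(B_t)$, and equality forces $x=B_t$ as before. ∎

Lemma 5 uses only countably many dominating lotteries. Suppose a lottery gives positive probability to unlisted allocations. Then one of these countably many lotteries dominates every point of a Borel set of positive probability. Substituting it on that set is a Pareto improvement. Therefore **every efficient lottery is concentrated on the listed types**.

### 4.3 Types that cannot occur together

Say that a type *occurs* in a lottery if it has positive probability.

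**Lemma 6.** In an efficient lottery:

(i) if $Q$ or $Q'$ occurs, then neither $G_2$ nor any $A_t$ occurs;

(ii) $Q$ and $G_3$ do not both occur.

*Proof.* By the separating hyperplane theorem, the lottery maximizes the welfare $w\cdot\tilde u$ for some nonzero $w\ge0$. Let $V$ be the maximum. Every type that occurs has welfare $V$. Comparison with $Q$ gives $V\ge w_3\ge0$.

(i) If $Q$ or $Q'$ occurs, then $V\le2w_3$.

Suppose $A_t$ occurs, so that $V=-t^2w_1+tw_2+tw_3$. The welfare of $A_{t/100}$ is $(V+0.99\,t^2w_1)/100$, and this is at most $V$. Hence
$$t^2w_1\le100V\le200w_3,\qquad tw_2\le V+t^2w_1\le202w_3.$$
In particular $w_3>0$, since $w\ne0$. The welfare of $B_t$ then exceeds $V$ by
$$tw_3-t^5(w_1+w_2)\ \ge\ tw_3\,(1-200t^2-202t^3)\ >\ 0,$$
a contradiction.

Suppose $G_2$ occurs. Then $w_1=4w_2-V\le4w_2$. Comparison with $A_{0.01}$ gives
$$V\ge0.01w_2-0.0001w_1\ge w_2/200.$$
So $w_2\le400w_3$ and $w_1\le1600w_3$, and again $w_3>0$. The welfare of $G_3$ is then at least $(2000-1600-400\delta)w_3>2w_3\ge V$, a contradiction.

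(ii) Suppose both occur, so that $V=w_3$. Comparison with $Q'$ gives $w_3\le\delta w_2$. Since $G_3$ has welfare $V$, we get $w_1=1999w_3-\delta w_2\le w_2$. In particular $w_2>0$. The welfare of $A_{0.01}$ is then at least $0.0099w_2>\delta w_2\ge V$, a contradiction. ∎

### 4.4 Proof of Theorem 2(b)

Suppose $\mu$ is efficient and envy-free. There are two cases.

**Neither $Q$ nor $Q'$ occurs.** Then only the types $A_t,B_t,G_2,G_3$ can occur. From the bids,
$$e_{13}(A_t)=e_{13}(G_2)=0,\qquad e_{13}(B_t)=t^5>0,\qquad e_{13}(G_3)=1.$$
Since agent 1 does not envy agent 3, only the types $A_t$ and $G_2$ can occur. But $e_{32}(A_t)=t>0$ and $e_{32}(G_2)=2000$. So agent 3 envies agent 2.

**$Q$ or $Q'$ occurs.** By Lemma 6(i), only the types $B_t,Q,Q',G_3$ can occur. From the bids,
$$e_{21}(Q)=e_{21}(G_3)=0,\qquad e_{21}(B_t)=t^5/2>0,\qquad e_{21}\ge\delta\ \text{ on type }Q'.$$
Since agent 2 does not envy agent 1, only $Q$ and $G_3$ can occur. Thus $Q$ occurs, and Lemma 6(ii) gives $\mu=[Q]$. But $e_{32}(Q)=1$, so agent 3 envies agent 2.

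Both cases contradict envy-freeness. ∎

**Remark.** For nondecreasing utilities, Theorem 2 also holds when all goods must be allocated. The existence proofs apply to complete allocations. The counterexample persists because, by monotonicity, a lottery that is efficient among lotteries over complete allocations is efficient among all lotteries.
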